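\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Bim}{\mathrm{Bim}_{\mathcal{C}}}
\newcommand{\Bimhb}{\mathrm{Bim}^{\mathrm{hb}}_{\mathcal{C}}}
\newcommand{\bt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\hbl}{\mathrm{hbl}}
\newcommand{\hbr}{\mathrm{hbr}}

\title[The balanced category of half-braided algebras]{A short construction of the balanced category of half-braided algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino and Faitg proved that half-braided algebras in a braided category $\C$, with compatible bimodules as morphisms, form a braided category, which is balanced when $\C$ is locally finitely presentable and its compact objects form a ribbon category. We give a short proof of this theorem. The tensor product and the braiding are handled by one lemma on morphisms which respect half-braidings in each of two variables. The balance comes from an operator defined on every right module. Its construction uses neither duals nor filtered colimits, so it applies to any balanced category whose tensor product preserves coequalizers.
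\end{abstract}

\maketitle

{\small\noindent\emph{Keywords:} Half-braided algebras, Morita categories, balanced categories.

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 18M15. Secondary: 16D90.}

\section{Introduction}

Surfaces with one boundary circle and their cobordisms form a braided and balanced category. A topological quantum field theory which assigns algebras to such surfaces and bimodules to cobordisms therefore calls for a Morita category with the same structure. Algebras and bimodules in a braided category $\C$ form a monoidal category $\Bim$, but the braiding of $\C$ does not in general provide a braiding on it.

The remedy is to equip each algebra with a suitable half-braiding. A bimodule between two such \emph{half-braided algebras} inherits one half-braiding from each action, and it is called \emph{hb-compatible} when the two agree (Def.\,\ref{def:hb}). Costantino and Faitg \cite{CF} used these notions to build the target of the stated skein functor. The purpose of this paper is to give a simpler proof of their main algebraic result \cite[Thm.\,1.2]{CF}, in the following stronger form. Recall that a \emph{balance} on $\C$ is a natural automorphism $\theta$ of the identity functor with $\theta_{X\otimes Y}=c_{Y,X}\,c_{X,Y}\,(\theta_X\otimes\theta_Y)$.

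\begin{theorem}[see Thm.\,\ref{thm:monoidal}, \ref{thm:braided}, \ref{thm:balanced} and Cor.\,\ref{cor:lfp}]\label{thm:main}
Let $\C$ be a braided category which has coequalizers, preserved by the functors $X\otimes-$ and $-\otimes X$.
\\1. Half-braided algebras in $\C$ and isomorphism classes of hb-compatible bimodules form a monoidal category $\Bimhb$. Composition is the relative tensor product and the monoidal product is the braided tensor product.
\\2. The category $\Bimhb$ is braided.
\\3. Every balance on $\C$ induces a balance on $\Bimhb$. In particular $\Bimhb$ is balanced if $\C$ is locally finitely presentable, $\otimes$ is cocontinuous in each variable, and the compact objects form a ribbon subcategory.
\end{theorem}

The hypothesis on coequalizers is the standing assumption of \cite[\S 2.3]{CF}, which serves to compose bimodules. Items 1 and 2 and the last sentence of item 3 make up the theorem of \cite{CF}. Our braiding and balance are the same bimodules as there. The topological applications in \cite{CF} are thus unaffected, and we do not reprove them.

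\smallskip

The simplification rests on two observations. The first is that multiplications, left actions and right actions are all instances of one notion, that of a \emph{bicentral} morphism $U\otimes V\to W$. A single four-line computation (Lemma \ref{lem:bicentral}) shows that the braiding of the Drinfeld center $\Z$ commutes with such morphisms. The half-braidings on modules and the compatibility of composites are then obtained by passing to quotients in $\Z$. This replaces the separate diagrammatic verifications of \cite[\S\S 3.1--3.4]{CF}.

The second observation concerns item 3. In \cite[\S 4.4, App.\,A and C]{CF} a balance is first built on the whole of $\Z$, by taking partial traces over compact objects and passing to filtered colimits, and it is then compared with the actions. This detour can be avoided. On any right module $(N,r)$ over a half-braided algebra $(A,t,m,\eta)$ there is an operator
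\[
u_N:\ N\xrightarrow{\ \eta\otimes 1\ }A\otimes N\xrightarrow{\ t_N\ }N\otimes A\xrightarrow{\ r\ }N .
\]
Its value on $X\otimes N$ is computed in one line, and the balance follows from this formula.

\smallskip

We now discuss earlier work. The dual notion of central coalgebra is due to Schauenburg \cite{Sch}, who proved that the tensor product of such coalgebras is commutative (see \cite[\S 3.1]{CF}). Lemma \ref{lem:bicentral} is the dual of his result, stated for three unrelated objects instead of three copies of an algebra. For braided fusion categories, items 1 and 2 are due to Johnson-Freyd and Reutter \cite{JR}, in the setting of the braided module categories of \cite{DN}. They also describe half-braided algebras as algebras for a second monoidal product on $\Z$ \cite[Prop.\,2.48]{JR}. Bicentral morphisms play the role of bilinear maps for that product, which we never need to construct. The correspondence between half-braided algebras and module braidings, which is close to Prop.\,\ref{prop:modules}, is treated without finiteness assumptions by Franke, Runkel and Schomerus \cite[\S 2.2]{FRS}.

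The formula for the balance on the algebra itself is taken from \cite[\S 4.4]{CF}. The idea of viewing a balance as an operator on a whole module category appears in the work of Ben-Zvi, Brochier and Jordan \cite[\S 3]{BBJ}, who show in their linear setting that braided module categories over a balanced category have a canonical balancing. Our equation \eqref{eq:betaX} is a relation of that type. Finally, the passage from algebra isomorphisms to bimodules in \S\ref{sub:twist} is an elementary case of the method of Wester Hansen and Shulman \cite{WS}.

\section{Preliminaries}

Throughout, $(\C,\otimes,\mathbf 1,c)$ satisfies the hypothesis of Theorem \ref{thm:main} and is taken to be strict, as in \cite{CF}. We write $XY$ for the tensor product of two \emph{objects}. Juxtaposition of \emph{morphisms} means composition, and $1$ denotes any identity morphism. The material in this section is classical.

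\subsection{The Drinfeld center and its quotients}

An object of $\Z$ is an object $U\in\C$ with a \emph{half-braiding}, that is, a natural isomorphism $t^U_X:UX\to XU$ satisfying the first of the equations
\begin{equation}\label{eq:center}
t^U_{XY}=(1\otimes t^U_Y)(t^U_X\otimes 1),\qquad t^{UV}_X=(t^U_X\otimes 1)(1\otimes t^V_X).
\end{equation}
The second equation defines the tensor product of $\Z$. A morphism $f:U\to V$ of $\C$ is \emph{central} if it lies in $\Z$, that is, if $t^V_X(f\otimes 1)=(1\otimes f)t^U_X$ for all $X$. The morphisms $T_{U,V}=t^U_V$ are central and form a braiding on $\Z$. There are two strict monoidal functors $\C\to\Z$,
\[
X\mapsto X^+=(X,c_{X,-}),\qquad X\mapsto X^-=(X,c_{-,X}^{-1}).
\]
For $U\in\Z$, the symbols $U^\pm$ refer to the underlying object, while $U$ keeps its own half-braiding.

Call $q$ a \emph{stable epimorphism} if $q\otimes 1_X$ and $1_X\otimes q$ are epimorphisms for all $X$. Coequalizers and split epimorphisms are stable, and so are composites of stable epimorphisms.

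\begin{lemma}\label{lem:descent}
1. If $q:V\to W$ is the coequalizer in $\C$ of two central morphisms $U\rightrightarrows V$, then $W$ has a half-braiding for which $q$ is central.
\\2. Let $V,W,W'\in\Z$ and let $q:V\to W$ be a central stable epimorphism. If $g:W\to W'$ is a morphism of $\C$ such that $gq$ is central, then $g$ is central. In particular, taking $g=1$, the half-braiding of $W$ is determined by $q$ and $t^V$.
\end{lemma}
\begin{proof}
1. The morphisms $q\otimes 1_X$ and $1_X\otimes q$ are the coequalizers of two pairs which are identified by $t^U_X$ and $t^V_X$. So there is an isomorphism $t^W_X$ with $t^W_X(q\otimes 1)=(1\otimes q)t^V_X$. Naturality and \eqref{eq:center} hold after precomposition with the epimorphisms $q\otimes 1$, hence they hold.
\\2. We have $t^{W'}_X(g\otimes 1)(q\otimes 1)=(1\otimes gq)t^V_X=(1\otimes g)t^W_X(q\otimes 1)$, and $q\otimes 1$ can be cancelled.
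\end{proof}

\subsection{The Morita category}

We denote multiplications by $m$, units by $\eta$, left actions by $l$ and right actions by $r$. An isomorphism which preserves multiplications also preserves units, because units are unique.

The objects of $\Bim$ are the algebras in $\C$, and a morphism $A_1\to A_2$ is an isomorphism class of $(A_2,A_1)$-bimodules. The composite of $B_1:A_1\to A_2$ and $B_2:A_2\to A_3$ is the coequalizer
\begin{equation}\label{eq:comp}
\pi:B_2B_1\to B_2\circ B_1\qquad\text{of}\qquad r\otimes 1,\ 1\otimes l:\ B_2A_2B_1\rightrightarrows B_2B_1 ,
\end{equation}
with the actions of $A_3$ and $A_1$ that make $\pi$ a bimodule morphism. Both bracketings of a triple composite are the universal quotient of $B_3B_2B_1$ which coequalizes the actions of each middle algebra, so composition is associative. The regular bimodules are identities, because any action $l:AM\to M$ is a split coequalizer of $m\otimes 1$ and $1\otimes l$, and likewise on the right.

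For morphisms $f_i:U_iV_i\to W_i$ put
\[
f_1\bt f_2=(f_1\otimes f_2)(1\otimes c_{U_2,V_1}\otimes 1):\ (U_1U_2)(V_1V_2)\to W_1W_2 .
\]
The \emph{braided tensor product} of two algebras, modules or bimodules is obtained by applying $\bt$ to their multiplications or actions. The unit of $A_1\bt A_2$ is $\eta_1\otimes\eta_2$.

\begin{lemma}\label{lem:bim}
$(\Bim,\bt,\mathbf 1)$ is a strict monoidal category.
\end{lemma}
\begin{proof}
The isomorphisms $1\otimes c\otimes 1$ make $\otimes:\C\times\C\to\C$ a strong monoidal functor \cite[\S 5]{JS}, and $\bt$ is the effect of this functor on algebras and bimodules. A functor of two variables which preserves reflexive coequalizers in each variable preserves them jointly \cite[\S A1.2]{Joh}. The pair in \eqref{eq:comp} is reflexive, with common section $1\otimes\eta\otimes 1$. Hence $\otimes$ carries the coequalizer \eqref{eq:comp} of $\C\times\C$ to that of $\C$, together with its actions, which gives
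\[
(B_2\circ B_1)\bt(B_2'\circ B_1')\cong(B_2\bt B_2')\circ(B_1\bt B_1').
\]
Regular bimodules are sent to regular bimodules. Finally, the operation $\bt$ on morphisms of $\C$ is strictly associative and unital by the hexagon identities.
\end{proof}

\subsection{Bimodules from algebra isomorphisms}\label{sub:twist}

For an isomorphism of algebras $\phi:A\to A'$, let $[\phi]:A\to A'$ be the bimodule $A'$ with left action $m$ and right action $m(1\otimes\phi)$.

\begin{lemma}\label{lem:twist}
1. In $\Bim$ we have $[1]=\mathrm{id}$, $[\psi]\circ[\phi]=[\psi\phi]$ and $[\phi]\bt[\psi]=[\phi\otimes\psi]$.
\\2. Let $B:A_1\to A_2$ and $B':A_1'\to A_2'$ be bimodules and let $\phi_i:A_i\to A_i'$ be algebra isomorphisms. Suppose that an isomorphism $g:B\to B'$ of $\C$ satisfies $gl=l(\phi_2\otimes g)$ and $gr=r(g\otimes\phi_1)$. Then $[\phi_2]\circ B=B'\circ[\phi_1]$.
\end{lemma}
\begin{proof}
The bimodule $B'\circ[\phi_1]$ is $B'$ with its right action pulled back along $\phi_1$. This gives the second equality in item 1. The first is clear, and the third is the naturality of $c$. Next, $\phi_2$ identifies $[\phi_2]$ with $A_2$, the left action being pulled back along $\phi_2^{-1}$. So $[\phi_2]\circ B$ is $B$ with its left action pulled back along $\phi_2^{-1}$. The hypothesis of item 2 says that $g$ is an isomorphism between these two bimodules.
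\end{proof}

\section{The braided category of half-braided algebras}

In this section we prove items 1 and 2 of Theorem \ref{thm:main}. We first study bicentral morphisms, without any algebra structure. We then show that hb-compatibility means exactly that both actions are bicentral, and deduce the two items.

\subsection{Bicentral morphisms}

\begin{definition}
Let $U,V,W\in\Z$. A morphism $f:UV\to W$ of $\C$ is bicentral if it is central both as a morphism $UV^-\to W$ and as a morphism $U^+V\to W$. Explicitly, for all $X\in\C$,
\begin{align}
t^W_X(f\otimes 1)&=(1\otimes f)(t^U_X\otimes 1)(1\otimes c^{-1}_{X,V}),\label{eq:minus}\\
t^W_X(f\otimes 1)&=(1\otimes f)(c_{U,X}\otimes 1)(1\otimes t^V_X).\label{eq:plus}
\end{align}
\end{definition}

\begin{lemma}\label{lem:bicentral}
Let $f_i:U_iV_i\to W_i$ be bicentral for $i=1,2$.
\\1. The morphism $f_1\bt f_2$ is bicentral.
\\2. We have $T_{W_1,W_2}\,(f_1\bt f_2)=(f_2\bt f_1)\,(T_{U_1,U_2}\otimes T_{V_1,V_2})$.
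\end{lemma}
\begin{proof}
1. The morphism $c_{U_2,V_1}$ equals both $T_{V_1^-,U_2}^{-1}$ and $T_{U_2^+,V_1}$. Hence all four arrows in the following two factorizations of $f_1\bt f_2$ are central:
\[
U_1U_2V_1^-V_2^-\to U_1V_1^-U_2V_2^-\to W_1W_2,\qquad
U_1^+U_2^+V_1V_2\to U_1^+V_1U_2^+V_2\to W_1W_2 .
\]
2. We compute
\begin{align*}
&t^{W_1}_{W_2}(f_1\otimes f_2)(1\otimes c_{U_2,V_1}\otimes 1)\\
&\quad=(f_2\otimes 1)(1\otimes t^{W_1}_{V_2})(t^{W_1}_{U_2}\otimes 1)(f_1\otimes 1\otimes 1)(1\otimes c_{U_2,V_1}\otimes 1)\\
&\quad=(f_2\otimes 1)(1\otimes t^{W_1}_{V_2})(1\otimes f_1\otimes 1)(t^{U_1}_{U_2}\otimes 1\otimes 1)\\
&\quad=(f_2\otimes f_1)(1\otimes c_{U_1,V_2}\otimes 1)(t^{U_1}_{U_2}\otimes t^{V_1}_{V_2}).
\end{align*}
The first equality uses the naturality of $t^{W_1}$ and \eqref{eq:center}. The second is \eqref{eq:minus} for $f_1$ with $X=U_2$, and the third is \eqref{eq:plus} for $f_1$ with $X=V_2$.
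\end{proof}

\subsection{Half-braided algebras and their modules}

The following definitions are those of \cite[\S\S 3.1--3.2]{CF}.

\begin{definition}\label{def:hb}
1. A half-braided algebra is an algebra $(A,m,\eta)$ in $\C$ with a half-braiding $t^A$ for which $m$ is bicentral. We associate to it the natural transformation
\[
\delta_X=t^A_X(\eta\otimes 1):X\to XA .
\]
2. For a left $A$-module $M$ and a right $A$-module $N$, put
\begin{equation}\label{eq:hb}
\hbl^M_X=(1\otimes l)(\delta_X\otimes 1)\,c_{X,M}^{-1},\qquad
\hbr^N_X=(1\otimes r)(c_{N,X}\otimes 1)(1\otimes\delta_X).
\end{equation}
A bimodule $B$ between two half-braided algebras is hb-compatible if $\hbl^B=\hbr^B$.
\end{definition}

\begin{proposition}\label{prop:modules}
The family $\hbl^M$ is the unique half-braiding on $M$ for which $l$ is bicentral. The family $\hbr^N$ is the unique half-braiding on $N$ for which $r$ is bicentral. Consequently a bimodule is hb-compatible if and only if it has a half-braiding for which both actions are bicentral.
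\end{proposition}
\begin{proof}
The action $l$ is the coequalizer of the central morphisms $m\otimes 1,\,1\otimes l:AA^-M^-\rightrightarrows AM^-$. By Lemma \ref{lem:descent}, $M$ has a unique half-braiding for which $l:AM^-\to M$ is central. Precomposing \eqref{eq:minus} with $\eta\otimes 1\otimes 1$ shows that it is $\hbl^M$. Now $1\otimes l:A^+AM^-\to A^+M$ is a central split epimorphism, and $l(1\otimes l)=l(m\otimes 1)$ is central because $m:A^+A\to A$ is. So $l:A^+M\to M$ is central, by Lemma \ref{lem:descent}(2).

In the same way $r$ is the coequalizer of $N^+A^+A\rightrightarrows N^+A$, so $N$ has a unique half-braiding for which $r:N^+A\to N$ is central. Precomposing \eqref{eq:plus} with $1\otimes\eta\otimes 1$ shows that it is $\hbr^N$. Lemma \ref{lem:descent}(2), applied to $r\otimes 1:N^+AA^-\to NA^-$ and to $r(r\otimes 1)=r(1\otimes m)$, shows that $r:NA^-\to N$ is central.
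\end{proof}

From now on, right modules and hb-compatible bimodules are regarded as objects of $\Z$ through this half-braiding. The regular bimodule $A$ is hb-compatible, with half-braiding $t^A$.

\subsection{The monoidal structure}

\begin{theorem}\label{thm:monoidal}
Half-braided algebras and isomorphism classes of hb-compatible bimodules form a strict monoidal category $\Bimhb$ for the operations $\circ$ and $\bt$.
\end{theorem}
\begin{proof}
Give $A_1\bt A_2$ the half-braiding $t^{A_1A_2}$. It is a half-braided algebra by Lemma \ref{lem:bicentral}(1), and so is $\mathbf 1$ with its trivial half-braiding. If $B_1,B_2$ are hb-compatible, the same lemma shows that both actions on $B_1\bt B_2$ are bicentral for $t^{B_1B_2}$, so this bimodule is hb-compatible. In view of Lemma \ref{lem:bim}, it remains to treat composition.

Let $B_1:A_1\to A_2$ and $B_2:A_2\to A_3$ be hb-compatible and put $P=B_2\circ B_1$. Write $P_l=(P,\hbl^P)$ and $P_r=(P,\hbr^P)$, which are objects of $\Z$ by Prop.\,\ref{prop:modules}. The morphism
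\[
\pi(l\otimes 1)=l(1\otimes\pi):A_3B_2^-B_1^-\to P_l
\]
is central, as its second expression shows. Since $l\otimes 1:A_3B_2^-B_1^-\to B_2B_1^-$ is a central split epimorphism, $\pi:B_2B_1^-\to P_l$ is central by Lemma \ref{lem:descent}(2). Likewise $\pi(1\otimes r)=r(\pi\otimes 1):B_2^+B_1^+A_1\to P_r$ is central, and therefore $\pi:B_2^+B_1\to P_r$ is central. Now consider the stable epimorphism
\[
\pi(r\otimes 1)=\pi(1\otimes l):B_2^+A_2B_1^-\to P .
\]
Its first expression factors through $B_2B_1^-$ and shows that it is central with target $P_l$. Its second expression factors through $B_2^+B_1$ and shows that it is central with target $P_r$. Hence $P_l=P_r$, by Lemma \ref{lem:descent}(2).
\end{proof}

\subsection{The braiding}

Let $\phi:A\to A'$ be an algebra isomorphism between half-braided algebras, and suppose that
\begin{equation}\label{eq:phi}
(1\otimes\phi)\,\delta_X=\delta'_X\qquad\text{for all }X\in\C .
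\end{equation}
This holds for instance if $\phi$ is central. By \eqref{eq:hb}, the two half-braidings of $[\phi]$ are then those of the regular bimodule $A'$, so $[\phi]$ is hb-compatible. The same applies to $\phi^{-1}$. Thus $[\phi]$ is an isomorphism in $\Bimhb$.

\begin{theorem}\label{thm:braided}
The bimodules $\mathcal B_{A_1,A_2}=[T_{A_1,A_2}]$ form a braiding on $\Bimhb$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:bicentral}(2), applied to the two multiplications, says that $T_{A_1,A_2}:A_1\bt A_2\to A_2\bt A_1$ is an algebra isomorphism. It is central, so $\mathcal B_{A_1,A_2}$ is an isomorphism in $\Bimhb$. By Lemma \ref{lem:twist}(1), the hexagon identities for $\mathcal B$ follow from those for $T$.

For naturality, let $B_i:A_i\to A_i'$ be hb-compatible. Lemma \ref{lem:bicentral}(2), applied to the left actions and then to the right actions, gives
\begin{align*}
T_{B_1,B_2}(l_1\bt l_2)&=(l_2\bt l_1)(T_{A_1',A_2'}\otimes T_{B_1,B_2}),\\
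T_{B_1,B_2}(r_1\bt r_2)&=(r_2\bt r_1)(T_{B_1,B_2}\otimes T_{A_1,A_2}).
\end{align*}
Hence $\mathcal B_{A_1',A_2'}\circ(B_1\bt B_2)=(B_2\bt B_1)\circ\mathcal B_{A_1,A_2}$, by Lemma \ref{lem:twist}(2).
\end{proof}

\section{The balance}

In this section we prove item 3 of Theorem \ref{thm:main}. We first study an operator on right modules which exists in any braided category. Composing it with a balance of $\C$ gives the balance of $\Bimhb$. We finish by recovering the setting of \cite{CF}.

\subsection{An operator on right modules}

For a right module $N$ over a half-braided algebra $A$, put
\[
u_N=r\,\delta_N:N\to N .
\]
For $X\in\C$ we regard $XN$ as a right $A$-module through $1\otimes r$.

\begin{lemma}\label{lem:u}
1. The operator $u_N$ is invertible, and $g\,u_N=u_{N'}\,g$ for every $A$-linear $g:N\to N'$.
\\2. For all $X\in\C$ we have $u_{XN}\,c_{N,X}=t^N_X\,(u_N\otimes 1)$.
\\3. If $N_i$ is a right module over a half-braided algebra $A_i$ for $i=1,2$, then
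\[
u_{N_1\bt N_2}\;c_{N_2,N_1}\,c_{N_1,N_2}=T_{N_2,N_1}\,T_{N_1,N_2}\,(u_{N_1}\otimes u_{N_2}).
\]
\end{lemma}
\begin{proof}
1. The second claim is the naturality of $\delta$. For the first, apply \eqref{eq:hb} to the regular left module. It shows that $e_X=(1\otimes m)(\delta_X\otimes 1)$ equals $t^A_Xc_{X,A}$, so $e_X$ is a natural automorphism of the free right module $XA$. Its inverse is $A$-linear, and hence equals $(1\otimes m)(\bar\delta_X\otimes 1)$ for the natural transformation $\bar\delta_X=e_X^{-1}(1\otimes\eta)$. Put $\bar u=r\,\bar\delta_N$. By the naturality of $\delta$ and the associativity of $r$,
\[
u_N\,\bar u=r\,(\bar u\otimes 1)\,\delta_N=r\,e_N^{-1}\,\delta_N=r\,(1\otimes\eta)=1 .
\]
Exchanging $\delta$ and $\bar\delta$ gives $\bar u\,u_N=1$.

\smallskip\noindent
2. Using successively the naturality of $\delta$, then \eqref{eq:center}, then \eqref{eq:plus} for $r$, we get
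\[
u_{XN}\,c_{N,X}=(1\otimes r)(c_{N,X}\otimes 1)\,\delta_{NX}
=(1\otimes r)(c_{N,X}\otimes 1)(1\otimes t^A_X)(\delta_N\otimes 1)
=t^N_X\,(r\delta_N\otimes 1).
\]
3. Put $N=N_1N_2$ and $r'=(r_1\otimes 1)(1\otimes c_{N_2,A_1})$. This is the action of $A_1$ on $N$ for which $c_{N_2,N_1}:(N_2N_1,1\otimes r_1)\to(N,r')$ is $A_1$-linear. Let $u'$ be the operator of the $A_1$-module $(N,r')$, and let $u''$ be that of the $A_2$-module $(N,1\otimes r_2)$. Items 1 and 2 give
\[
u'\,c_{N_2,N_1}\,c_{N_1,N_2}=c_{N_2,N_1}\,t^{N_1}_{N_2}\,(u_{N_1}\otimes 1),\qquad
u''\,c_{N_2,N_1}=t^{N_2}_{N_1}\,(u_{N_2}\otimes 1).
\]
The algebra $A_1\bt A_2$ acts on $N$ by $(1\otimes r_2)(r'\otimes 1)$. By \eqref{eq:center}, its transformation $\delta$ is $(\delta^1_X\otimes 1)\delta^2_X$, where $\delta^i$ is that of $A_i$. The naturality of $\delta^2$ now gives
\[
u_{N_1\bt N_2}=(1\otimes r_2)(u'\otimes 1)\,\delta^2_N=u''u'.
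\]
So the left side of item 3 is $t^{N_2}_{N_1}(u_{N_2}\otimes 1)\,t^{N_1}_{N_2}(u_{N_1}\otimes 1)$. This equals the right side by the naturality of $t^{N_1}$.
\end{proof}

\subsection{The balance on the Morita category}

Let $\theta$ be a balance on $\C$, and put $\beta_N=u_N\,\theta_N$ for every right module $N$. By Lemma \ref{lem:u} and the defining identity of $\theta$, the operators $\beta_N$ are invertible, commute with $A$-linear morphisms, and satisfy
\begin{align}
\beta_{XN}&=t^N_X\,c_{X,N}\,(\theta_X\otimes\beta_N),\label{eq:betaX}\\
\beta_{N_1\bt N_2}&=T_{N_2,N_1}\,T_{N_1,N_2}\,(\beta_{N_1}\otimes\beta_{N_2}).\label{eq:beta12}
\end{align}
For an algebra or a bimodule, $\beta$ refers to the right action.

\begin{proposition}\label{prop:beta}
1. For every hb-compatible bimodule $B:A\to A'$,
\[
\beta_B\,l=l\,(\beta_{A'}\otimes\beta_B),\qquad \beta_B\,r=r\,(\beta_B\otimes\beta_A).
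\]
2. The operator $\beta_A$ is an algebra automorphism satisfying \eqref{eq:phi}.
\end{proposition}
\begin{proof}
1. Let $N$ be a right $A'$-module and $P$ a right $A$-module. Let $f:NB\to P$ be an $A$-linear morphism with $f(r\otimes 1)=f(1\otimes l)$. Since $B$ is hb-compatible, \eqref{eq:hb} gives $t^B_Nc_{N,B}=(1\otimes l)(\delta'_N\otimes 1)$. Therefore, by \eqref{eq:betaX},
\[
\beta_P\,f=f\,\beta_{NB}=f\,(1\otimes l)(\delta'_N\theta_N\otimes\beta_B)=f\,(r\,\delta'_N\theta_N\otimes\beta_B)=f\,(\beta_N\otimes\beta_B).
\]
The first formula is the case $f=l:A'B\to B$. The second is the case $f=r:BA\to B$, where $B$ plays the role of $N$ and the regular bimodule $A$ plays the role of $B$.

\smallskip\noindent
2. Item 1 for $B=A$ shows that $\beta_A$ is an algebra automorphism. Recall the automorphism $e_X=t^A_Xc_{X,A}=(1\otimes m)(\delta_X\otimes 1)$. We compute $\beta_{XA}\,\delta_X$ in two ways. By the naturality of $\theta$ and of $\delta$,
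\[
\beta_{XA}\,\delta_X=(1\otimes m)\,\delta_{XA}\,\delta_X\,\theta_X=(1\otimes m)(\delta_X\otimes 1)\,\delta_X\,\theta_X=e_X\,\delta_X\,\theta_X .
\]
By \eqref{eq:betaX} and the naturality of $\delta$,
\[
\beta_{XA}\,\delta_X=e_X\,(\theta_X\otimes\beta_A)\,\delta_X=e_X\,(1\otimes\beta_A)\,\delta_X\,\theta_X .
\]
Cancelling $e_X$ and $\theta_X$ gives \eqref{eq:phi}.
\end{proof}

\begin{theorem}\label{thm:balanced}
The bimodules $\mathrm{BAL}_A=[\beta_A]$ form a balance on $\Bimhb$.
\end{theorem}
\begin{proof}
By Prop.\,\ref{prop:beta}(2), $[\beta_A]$ is an automorphism of $A$ in $\Bimhb$. For an hb-compatible bimodule $B:A\to A'$, Prop.\,\ref{prop:beta}(1) and Lemma \ref{lem:twist}(2) give $[\beta_{A'}]\circ B=B\circ[\beta_A]$, which is naturality. Finally, \eqref{eq:beta12} for the regular modules and Lemma \ref{lem:twist}(1) give
\[
\mathrm{BAL}_{A_1\bt A_2}=\mathcal B_{A_2,A_1}\circ\mathcal B_{A_1,A_2}\circ(\mathrm{BAL}_{A_1}\bt\mathrm{BAL}_{A_2}).\qedhere
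\]
\end{proof}

\subsection{The locally finitely presentable case}

\begin{corollary}\label{cor:lfp}
Suppose that $\C$ is locally finitely presentable, that $\otimes$ is cocontinuous in each variable, and that the compact objects form a ribbon subcategory. Then $\Bimhb$ is balanced.
\end{corollary}
\begin{proof}
It suffices to extend the twist $\theta$ of the compact objects to a balance on $\C$. Every object $X$ is the colimit of the canonical diagram of all morphisms $k:K\to X$ with $K$ compact \cite[Prop.\,1.22]{AR}. The morphisms $k\theta_K$ form a cocone on this diagram, so there is a unique $\theta_X$ with $\theta_Xk=k\theta_K$ for all $k$. It is natural because $\theta_Yfk=fk\theta_K=f\theta_Xk$ for $f:X\to Y$. The same construction applied to $\theta^{-1}$ gives its inverse. The identity for $\theta_{XY}$ holds after precomposition with each $k\otimes k':KK'\to XY$, since it holds for compact objects. These morphisms are jointly epimorphic because $\otimes$ is cocontinuous in each variable.
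\end{proof}

\begin{remark}
We have $\beta_A=m\,t^A_A\,(\eta\otimes\theta_A)$, which is the automorphism $\mathrm{bal}_A$ of \cite[\S 4.4]{CF}. So the two balances agree whenever both are defined. Theorem \ref{thm:balanced} also applies to the category of all modules over an infinite-dimensional ribbon Hopf algebra. There the regular module is compact but has no dual, so the hypotheses of Cor.\,\ref{cor:lfp} fail.
\end{remark}

\begin{thebibliography}{BBJ}

\bibitem[AR]{AR} J.~Ad\'amek, J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem[BBJ]{BBJ} D.~Ben-Zvi, A.~Brochier, D.~Jordan, \emph{Quantum character varieties and braided module categories}, Selecta Math. 24 (2018), 4711--4748; arXiv:1606.04769.

\bibitem[CF]{CF} F.~Costantino, M.~Faitg, \emph{Braided categories of bimodules from stated skein TQFTs}, arXiv:2505.16909.

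\bibitem[DN]{DN} A.~Davydov, D.~Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. 27 (2021); arXiv:2006.08022.

\bibitem[FRS]{FRS} T.~Franke, I.~Runkel, V.~Schomerus, \emph{Braided module categories from small braidings}, arXiv:2611.16900.

\bibitem[JR]{JR} T.~Johnson-Freyd, D.~Reutter, \emph{Minimal nondegenerate extensions}, J. Amer. Math. Soc. 37 (2024), 81--150; arXiv:2105.15167.

\bibitem[Joh]{Joh} P.~T.~Johnstone, \emph{Sketches of an elephant: a topos theory compendium}, vol.~1, Oxford Univ. Press, 2002.

\bibitem[JS]{JS} A.~Joyal, R.~Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993), 20--78.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{Central braided Hopf algebras}, in: Hopf algebras and generalizations, Contemp. Math. 441, Amer. Math. Soc., 2007.

\bibitem[WS]{WS} L.~Wester Hansen, M.~Shulman, \emph{Constructing symmetric monoidal bicategories functorially}, arXiv:1910.09240.

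\end{thebibliography}

\end{document}
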